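\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Caa}{C(\mathtt{aa})}
\newcommand{\Laa}{\mathcal{L}(\mathtt{aa})}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\zf}{\mathrm{ZF}}
\newcommand{\hod}{\mathrm{HOD}}
\newcommand{\ord}{\mathrm{Ord}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\cpow}[1]{\mathcal{P}_{\omega_1}(#1)}
\newcommand{\p}{\mathbb{P}}
\newcommand{\qp}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\con}{\subseteq}
\newcommand{\smin}{\smallsetminus}

\begin{document}

\title[Simultaneous club shooting]{SIMULTANEOUS CLUB SHOOTING AND THE ITERATED
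STATIONARY LOGIC CONSTRUCTIBLE MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ya'ar's theorem that over any set-generic extension
of $L$ one can force the iterated $\Caa$s to be a strictly decreasing sequence
of models of $\zfc$, which reaches the ground model at any prescribed successor
stage. We make the length countable and then add all the necessary clubs to
$\omega_1$ at once, by one explicitly defined poset. The proof needs no
mutually stationary sets, fat sets, square sequences or iteration theorems.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

Kennedy, Magidor and V\"a\"an\"anen \cite{KMV2} obtained the inner model $\Caa$
by running G\"odel's construction of $L$ with stationary logic in place of
first order logic. The construction consults the stationary sets of the
surrounding universe, so repeating it inside $\Caa$ may give a smaller model.
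This leads to the \emph{iterated} $\Caa$s:
\[
\Caa^0=V,\qquad \Caa^{\alpha+1}=\Caa^{\Caa^\alpha},\qquad
\Caa^\lambda=\bigcap_{\alpha<\lambda}\Caa^\alpha\quad(\lambda\text{ limit}).
\]
For $\hod$, infinite descending sequences of this kind go back to McAloon
\cite{McAloon}. Jech \cite{JechTrees} obtained every ordinal length, and
Zadro\.zny \cite{Zadrozny} length $\ord$. Ya'ar \cite[Theorem 3.10]{Yaar}
proved the counterpart of Jech's theorem for $\Caa$: if $A$ is set-generic over
$L$ and $\delta$ is an ordinal, then in some forcing extension of $L[A]$ the
iterated $\Caa$s satisfy $\zfc$, decrease strictly, and arrive at $L[A]$ at
stage $\delta+1$.

Ya'ar codes sets by destroying stationary sets at many different cardinals. To
control the resulting iterations he strengthens the mutual stationarity theorem
of Foreman and Magidor \cite{FM}, introduces mutually fat sets, and constructs
such sets from global square. The forcing itself is defined by recursion on
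$\delta$, and its limit stages are analyzed through a quotient forcing.

Our aim is to prove the same theorem (Theorem \ref{thm:main}) without this
machinery. There are three ideas. First, we may begin by collapsing $\delta$
and $A$ to be countable, because the collapse is homogeneous and disappears at
the last stage. All the coding can then be done at $\omega_1$. Second, we add
clubs $C_\alpha\con\omega_1$ for all $\alpha\le\delta$ simultaneously, with
$C_\alpha$ coding $A$ and the clubs of larger index. An application of $\Caa$
removes exactly the first remaining club. Third, different clubs work on
disjoint parts of $\omega_1$. As a result, the computation of $\Caa$ at a limit
stage comes down to the countable completeness of the club filter.

Several ingredients are borrowed. Coding into $\Caa$ by destroying members of a
constructible family of stationary sets comes from \cite[Section 3]{KMV2} and
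\cite{Yaar}. Obtaining a whole descending sequence from the projections of one
forcing goes back to \cite{JechTrees}. The closest construction to ours in
shape is that of Reitz and Williams \cite{RW}, a class forcing for iterated
mantles and $\hod$s which behaves as an iteration along a reversed well-order.
The argument for Choice in the intersections is due to Jech and to Sakarovitch
(see \cite[Section 2]{RYY}), and we reproduce it.

After some standard preliminaries, we define the forcing in section
\ref{sec:forcing} and prove the theorem in sections \ref{sec:succ} and
\ref{sec:limit}. The theorem says nothing about preserving cardinals, but in
section \ref{sec:variations}, on which its proof does not depend, we show that
the same poset also works without the collapse.

\subsection{Stationary sets and forcing}

Throughout, $\kappa$ is a regular uncountable cardinal, and $E^\kappa_\omega$
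is the set of ordinals below $\kappa$ of cofinality $\omega$. Until section
\ref{sec:variations} we only need $\kappa=\omega_1$. We use the following
textbook facts (see \cite{Jech} and \cite{Cummings}).

\begin{fact}\label{fact:stat}
Let $B\con\cpow Y$.
\begin{enumerate}
\item If $Y$ is uncountable, $B$ is stationary iff for every
$F:[Y]^{<\omega}\to Y$ some member of $B$ is closed under $F$.
\item If $Y\con Y'$, then $B$ is stationary iff
$\{a\in\cpow{Y'}\mid a\cap Y\in B\}$ is.
\item A set $S\con E^\kappa_\omega$ is stationary iff
$\{a\in\cpow\kappa\mid\sup a\in S\}$ is.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:proj}
Let $\pi:\p\to\qp$ be a \emph{projection} in $M$: it is onto and order
preserving, and whenever $q\le\pi(p)$ there is $p'\le p$ with $\pi(p')=q$. If
$G\con\p$ is generic over $M$, then $\pi''G$ generates a $\qp$-generic filter
$H$, and $G$ is generic over $M[H]$ for $\p/H=\{p\in\p\mid\pi(p)\in H\}$.
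\end{fact}

\begin{fact}\label{fact:hom}
Let $\qp\in M$ be \emph{homogeneous}, in the sense that any two conditions have
extensions with isomorphic cones below them. A set of ordinals which is
definable in a $\qp$-generic extension of $M$ from parameters in $M$ belongs to
$M$, and is definable there from these parameters and $\qp$. The collapse
$\col(\omega,\mu)$ is homogeneous.
\end{fact}

Our only preservation lemma is the usual argument for club shooting
\cite{BHK} and for $S$-complete forcing \cite[Chapter V]{Shelah}. Suppose that
every condition $p$ of a poset $\qp$ has a \emph{height} $h(p)<\kappa$, that
$q\le p$ implies $h(q)\ge h(p)$, and that every condition has extensions of
arbitrarily large height. Say that $\qp$ is \emph{closed at} $\gamma$ if every
decreasing $\omega$-sequence of conditions whose heights are below $\gamma$ and
have supremum $\gamma$ has a lower bound.

\begin{lemma}\label{lem:preserve}
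Let $Y\supseteq\kappa$ and let $B\con\cpow Y$ be stationary. If $\qp$ is closed
at $\sup(a\cap\kappa)$ for every $a\in B$, then $\qp$ adds no
$\omega$-sequences of ordinals and preserves the stationarity of $B$. The same
conclusion holds for a stationary $S\con E^\kappa_\omega$ if $\qp$ is closed at
every point of $S$.
\end{lemma}

\begin{proof}
Let $p\in\qp$, and let $\dot f$ and $\dot F$ be names for functions
$\omega\to\ord$ and $[Y]^{<\omega}\to Y$. For a large $\chi$, take a countable
$X\prec H(\chi)$ which contains all these objects and satisfies
$a:=X\cap Y\in B$. Choose $p=p_0\ge p_1\ge\cdots$ in $X$, meeting every dense
open subset of $\qp$ that lies in $X$. The heights of the $p_n$ are cofinal in
$X\cap\kappa=a\cap\kappa$, so the sequence has a lower bound. This condition
decides $\dot f$ and forces that $a$ is closed under $\dot F$. The last
assertion follows by Fact \ref{fact:stat}(3).
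\end{proof}

\subsection{Stationary logic and its constructible model}

The logic $\Laa$ has, besides the first order apparatus, variables $s$ for
countable subsets of a structure and a quantifier $\mathtt{aa}$. The formula
$\mathtt{aa}\,s\,\varphi(s)$ holds in a structure with domain $Y$ if the sets
satisfying $\varphi$ contain a club of $\cpow Y$. We write $\mathtt{stat}$ for
$\neg\mathtt{aa}\neg$. Let $L'_0=\varnothing$, let $L'_{\nu+1}$ consist of the
subsets of $L'_\nu$ which are $\Laa$-definable over $(L'_\nu,\in)$ with
parameters from $L'_\nu$, and take unions at limits. The levels are transitive,
and their union $\Caa$ is an inner model of $\zf$ contained in $\hod$
\cite{KMV1,KMV2}.\footnote{This is the definition used in \cite{Yaar}. The
revised definition in \cite{KMV2} adds a truth predicate to the levels. These
properties and Lemma \ref{lem:aa}, which are all we use, hold for it as well.}

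Both parts of the next lemma are essentially in \cite[Sections 2--3]{KMV2}.

\begin{lemma}\label{lem:aa}
\leavevmode
\begin{enumerate}
\item If $\langle S_i\mid i\in I\rangle\in L$ is a family of subsets of
$E^\kappa_\omega$, then $\{i\in I\mid S_i\text{ is nonstationary}\}\in\Caa$.
\item Let $M\con N$ be inner models of $\zfc$ with the same $\omega$-sequences
of ordinals. Suppose that for all $Y\in M$, every stationary subset of
$\cpow Y$ in $M$ remains stationary in $N$. Then $\Caa^M=\Caa^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a level $L'_\nu$ containing $\kappa$, $I$ and the family. By Fact
\ref{fact:stat}, $S_i$ is stationary iff
$(L'_\nu,\in)\vDash\mathtt{stat}\,s\,(\sup(s\cap\kappa)\in S_i)$.

(2) For $Y\in M$ the two models have the same $\cpow Y$. Nonstationarity is
upward absolute, so they agree on which of its subsets in $M$ are stationary.
By induction on formulas they agree on $\Laa$-satisfaction in $(Y,\in)$, and
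so, by induction on $\nu$, they compute the same $L'_\nu$.
\end{proof}

\section{Simultaneous club shooting}\label{sec:forcing}

\subsection{Preparing the ground model}

Fix an ordinal $\delta$, and let $V=L[A]$ be a set-generic extension of $L$. We
may assume that $A$ is a generic filter on a poset in $L$ whose underlying set
is an ordinal. Let $\mu$ be an infinite cardinal above this ordinal and above
$\delta$, and let $\kappa=(\mu^+)^L$. In $L$, fix pairwise disjoint stationary
subsets of $E^\kappa_\omega$,
\[
T\qquad\text{and}\qquad S_{\alpha,\beta,\xi}\quad
(\alpha<\beta\le\delta+1,\ \xi<\kappa).
\]
After removing nonstationary pieces, we may assume that they consist of limits
of limit ordinals, and that
\[
\min S_{\alpha,\beta,\xi}>\xi .
\]
The $\alpha$th club will destroy $S_{\alpha,\beta,\xi}$ in order to record that
$\xi$ belongs to the $\beta$th club.

Let $U$ be a $\col(\omega,\mu)$-generic extension of $V$. Then $U$ is an
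extension of $L$ by a forcing of size $\mu$. Hence $\kappa=\omega_1^U$, and all
our sets remain stationary in $U$. The collapsing map and $A$ can be coded
together by a set $r\con\omega$, so that $U=L[r]$.

\subsection{Shooting all the clubs at once}

\begin{definition}\label{def:P}
Work in $U$, and let $\alpha\le\delta+1$. A condition $p\in\p_\alpha$ consists
of a height $h(p)<\kappa$ and closed, possibly empty, sets
$p(\eta)\con h(p)+1$ for $\alpha\le\eta\le\delta$, called its \emph{rows}. With
the convention $p(\delta+1)=A$, we require each row $p(\eta)$ to be disjoint
from
\[
K_\eta(p)=\bigcup\{S_{\eta,\beta,\xi}\mid\eta<\beta\le\delta+1,\
\xi\in p(\beta)\}.
\]
We let $q\le p$ if $h(q)\ge h(p)$ and $q(\eta)\cap(h(p)+1)=p(\eta)$ for
$\alpha\le\eta\le\delta$. For $\beta\ge\alpha$, the condition
$\pi_\beta(p)\in\p_\beta$ is obtained by deleting the rows below $\beta$.
\end{definition}

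Since $\min S_{\eta,\beta,\xi}>\xi$, we have for every $\gamma$:
\begin{equation}\label{eq:local}
K_\eta(p)\cap(\gamma+1)\text{ depends only on the sets }p(\beta)\cap\gamma,
\ \eta<\beta\le\delta+1.
\end{equation}
So when rows are end-extended, only their new points have to be checked. This
gives three ways of building conditions.

\smallskip\noindent\emph{Lifting.}
If $q\le\pi_\beta(p)$, take the height and rows of $q$ together with the
unchanged rows of $p$ below $\beta$. The result is a condition $p'\le p$ with
$\pi_\beta(p')=q$. Thus $\pi_\beta$ is a projection.

\smallskip\noindent\emph{Extending.}
Given $p$ and $\gamma\ge h(p)$, we may raise the height to $\gamma+\omega$ and
add $\{\gamma+n+1\mid n\in r\}\cup\{\gamma+\omega\}$ to every row, since none
of these points is a limit of limit ordinals.

\smallskip\noindent\emph{Taking limits.}
Let $\langle p_i\rangle$ be a decreasing sequence whose heights are below
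$\gamma<\kappa$ and have supremum $\gamma$. Let $q$ have height $\gamma$ and
rows $\bigcup_i p_i(\eta)\cup\{\gamma\}$. Then $q$ is a condition below all the
$p_i$, provided that $\gamma\notin K_\eta(q)$ for every $\eta$.

\smallskip
Let $G\con\p_0$ be generic over $U$, and let $W=U[G]$. Put
$C_\eta=\bigcup_{p\in G}p(\eta)$, so that $C_{\delta+1}=A$, and let
\[
K_\eta=\bigcup\{S_{\eta,\beta,\xi}\mid\eta<\beta\le\delta+1,\ \xi\in C_\beta\}
\qquad(\eta\le\delta).
\]
For $\eta\le\delta$ the set $C_\eta$ is closed and disjoint from $K_\eta$. By
extending and genericity, it is unbounded in $\kappa$, and
$r=\{n\mid\gamma+n+1\in C_\eta\}$ for some $\gamma$. The $\p_\alpha$-generic
filter $G_\alpha=\pi_\alpha''G$ has one condition of each height $\gamma$, with
rows $C_\eta\cap(\gamma+1)$. For $\alpha\le\delta+1$ define
\[
Z_\alpha=\{(\beta,\xi)\mid\alpha\le\beta\le\delta+1,\ \xi\in C_\beta\},
\qquad M_\alpha=L[Z_\alpha].
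\]
As $r\in L[C_\delta]$, we have
\[
M_\alpha=U[G_\alpha]\ \text{ for }\alpha\le\delta,\qquad M_{\delta+1}=V.
\]

\begin{proposition}\label{prop:pattern}
Every $\omega$-sequence of ordinals in $W$ belongs to $U$. If
$\xi\in C_\beta$, then $S_{\alpha,\beta,\xi}$ is nonstationary in $M_\alpha$.
Otherwise it is stationary in $W$, and hence in $M_\alpha$.
\end{proposition}

\begin{proof}
No set $K_\eta(q)$ meets $T$. By taking limits, $\p_0$ is therefore closed at
every point of $T$, and Lemma \ref{lem:preserve} gives the first assertion. If
$\xi\in C_\beta$, the club $C_\alpha$ misses $S_{\alpha,\beta,\xi}$. If
$\xi\notin C_\beta$, take $p\in G$ of height at least $\xi$. A limit $q$ of
conditions below $p$ has $\xi\notin q(\beta)$, so no $K_\eta(q)$ meets
$S_{\alpha,\beta,\xi}$. Thus the cone below $p$ is closed at every point of
$S_{\alpha,\beta,\xi}$, and the lemma applies again.
\end{proof}

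\section{Iterating \texorpdfstring{$\Caa$}{C(aa)}}

\subsection{Successor stages}\label{sec:succ}

\begin{proposition}\label{prop:succ}
For every $\alpha\le\delta$, $\Caa^{M_\alpha}=M_{\alpha+1}\ne M_\alpha$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:pattern}, $Z_{\alpha+1}$ is the set of all
$(\beta,\xi)$ such that $S_{\alpha,\beta,\xi}$ is nonstationary in $M_\alpha$.
Lemma \ref{lem:aa}(1) now gives
$M_{\alpha+1}\con\Caa^{M_\alpha}\con\hod^{M_\alpha}$.

For the converse, $M_\alpha$ is an extension of $U[G_{\alpha+1}]$ by
$\p_\alpha/G_{\alpha+1}$. A condition in this quotient is determined by its
height and its $\alpha$th row, and $U[G_{\alpha+1}]$ has the same bounded
subsets of $\kappa$ as $U$. So, by \eqref{eq:local}, the quotient is isomorphic
to the poset $\D(K_\alpha)$ of pairs $(\gamma,c)$, where $\gamma<\kappa$ and
$c\con(\gamma+1)\smin K_\alpha$ is closed, ordered as in Definition
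\ref{def:P}. Every $(\gamma,c)$ has the incompatible extensions $(\gamma+1,c)$
and $(\gamma+1,c\cup\{\gamma+1\})$, so $M_\alpha\ne M_{\alpha+1}$. The poset is
also homogeneous: raise two given conditions to a common height $\gamma$, and
match their extensions by keeping the part above $\gamma$.

Let $x$ be a set of ordinals in $\hod^{M_\alpha}$. By Fact \ref{fact:hom}, $x$
belongs to $U[G_{\alpha+1}]$ and is definable there from $K_\alpha$ and
ordinals. If $\alpha<\delta$, this model is $M_{\alpha+1}$. If $\alpha=\delta$,
it is $U$. In that case $K_\delta\in V$, so Fact \ref{fact:hom} for the
collapse gives $x\in V=M_{\delta+1}$. Every element of $\hod$ is coded by a set
of ordinals in $\hod$, and so $\hod^{M_\alpha}\con M_{\alpha+1}$.
\end{proof}

\subsection{Limit stages}\label{sec:limit}

Fix a limit ordinal $\lambda\le\delta$, and let
$N_\lambda=\bigcap_{\alpha<\lambda}M_\alpha$. This class contains $M_\lambda$,
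and we do not need the two to be equal. We regard $M_\lambda$ as the ground
model. For $\alpha<\lambda$ let $\qp_\alpha=\p_\alpha/G_\lambda$, so that
$G_\alpha$ is $\qp_\alpha$-generic over $M_\lambda$ and
$M_\alpha=M_\lambda[G_\alpha]$. Lifting shows that
$\pi_\alpha:\qp_0\to\qp_\alpha$ is still a projection.

\begin{proposition}\label{prop:zfc}
$N_\lambda$ is a model of $\zfc$.
\end{proposition}

\begin{proof}
Let
\[
\Gamma=\{q\in\qp_0\mid\pi_\alpha(q)\in G_\alpha\text{ for some }
\alpha<\lambda\}.
\]
For any $\beta<\lambda$ it is enough to consider $\alpha\ge\beta$ here, so
$\Gamma\in M_\beta$. Using a well-order of $\qp_0$ in $M_\lambda$, view
$\Gamma$ as a set of ordinals. Then $N:=L[Z_\lambda,\Gamma]$ is a model of
$\zfc$ contained in $N_\lambda$. We show that $N=N_\lambda$.

First let $x\in N_\lambda$ be a subset of $M_\lambda$. For each
$\alpha<\lambda$ choose a $\qp_\alpha$-name $\tau_\alpha\in M_\lambda$ for $x$.
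Since $\lambda$ is countable in $U$, Proposition \ref{prop:pattern} puts the
sequence of these names in $M_\lambda$. Hence one condition $p\in G$ forces
that they all have the same value. For all $q\le p$, $\alpha<\lambda$ and
$z\in M_\lambda$,
\begin{equation}\label{eq:names}
q\Vdash\check z\in\tau_0\quad\Longrightarrow\quad
\pi_\alpha(q)\Vdash\check z\in\tau_\alpha,
\end{equation}
because an extension of $\pi_\alpha(q)$ forcing the opposite could be lifted to
an extension of $q$. From \eqref{eq:names} and $G\con\Gamma$ we get
\[
x=\{z\mid\exists q\in\Gamma\ (q\le p\text{ and }q\Vdash\check z\in\tau_0)\}
\in N.
\]

Now suppose that $x$ is an $\in$-minimal member of $N_\lambda\smin N$. Then
$x\con y$ for some $y\in N$. Take an injection $f:y\to\ord$ in $N$. The set of
ordinals $f''x$ lies in every $M_\alpha$ with $\alpha<\lambda$, so it lies in
$N$ by the previous paragraph. But then $x\in N$, a contradiction.
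\end{proof}

\begin{proposition}\label{prop:limit}
$\Caa^{N_\lambda}=\Caa^{M_\lambda}$.
\end{proposition}

\begin{proof}
Work in $M_\lambda$. For $\alpha<\lambda$ let
\[
R_\alpha=\bigcup\{S_{\eta,\beta,\xi}\mid\alpha\le\eta<\lambda,\
\eta<\beta\le\delta+1,\ \xi<\kappa\}.
\]
The sets $S_{\eta,\beta,\xi}$ are pairwise disjoint and $\lambda$ is a limit,
so $\bigcap_{\alpha<\lambda}R_\alpha=\varnothing$.

The poset $\qp_\alpha$ is closed at every $\gamma\in\kappa\smin R_\alpha$.
Indeed, a decreasing $\omega$-sequence with heights converging to $\gamma$
belongs to $U$ by Proposition \ref{prop:pattern}. Take its limit in the rows
$\eta<\lambda$, and use the rows $C_\eta\cap(\gamma+1)$ for $\eta\ge\lambda$.
By \eqref{eq:local} and $\gamma\notin R_\alpha$, this is a lower bound in
$\qp_\alpha$.

By Lemma \ref{lem:aa}(2), it suffices to show that every stationary
$B\con\cpow Y$ remains stationary in $N_\lambda$. By Fact \ref{fact:stat}(2) we
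may assume $Y\supseteq\kappa$. Now $B$ is the union of the countably many sets
\[
B_\alpha=\{a\in B\mid\sup(a\cap\kappa)\notin R_\alpha\}\qquad(\alpha<\lambda),
\]
where we discard the nonstationary set of $a$ with $\sup(a\cap\kappa)=0$ if we
wish. So some $B_\alpha$ is stationary. By Lemma \ref{lem:preserve} for
$\qp_\alpha$, it remains stationary in $M_\alpha$, and therefore in the smaller
model $N_\lambda$.
\end{proof}

\begin{theorem}[Ya'ar]\label{thm:main}
Suppose that $V=L[A]$ with $A$ set-generic over $L$, and let $\delta$ be any
ordinal. Then $V$ has a forcing extension in which $\Caa^\alpha\vDash\zfc$ and
$\Caa^\alpha\ne\Caa^{\alpha+1}$ for all $\alpha\le\delta$, and
$\Caa^{\delta+1}=L[A]$.
\end{theorem}

\begin{proof}
The extension is $W$. For $\alpha\le\delta+1$ let $W_\alpha=N_\alpha$ if
$\alpha$ is a nonzero limit, and $W_\alpha=M_\alpha$ otherwise. These classes
are uniformly definable in $W$ from $Z_0$, and by Proposition \ref{prop:zfc}
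they all satisfy $\zfc$. We have $W_0=W$, and
$W_\lambda=\bigcap_{\alpha<\lambda}W_\alpha$ for limit $\lambda$. For
$\alpha\le\delta$, Propositions \ref{prop:limit} and \ref{prop:succ} give
\[
\Caa^{W_\alpha}=\Caa^{M_\alpha}=M_{\alpha+1}=W_{\alpha+1},
\qquad W_{\alpha+1}\subsetneq M_\alpha\con W_\alpha .
\]
So $W_\alpha$ is the $\alpha$th iterated $\Caa$ of $W$, the sequence is
strictly decreasing, and it ends with $W_{\delta+1}=L[A]$.
\end{proof}

\subsection{Two variations}\label{sec:variations}

The forcing in \cite{Yaar} is highly distributive, while ours begins with a
collapse. To remove the collapse we use a theorem of Jensen \cite{Jensen}: in
$L$, every successor cardinal $\kappa>\omega_1$ has a stationary subset
$S\con E^\kappa_\omega$ such that every $\gamma<\kappa$ of uncountable
cofinality has a club disjoint from $S$. Such a set is also used for coding in
\cite[Section 3]{KMV2}.

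\begin{proposition}\label{prop:nocollapse}
For every sufficiently large regular $\mu$, the extension in Theorem
\ref{thm:main} can be chosen to preserve all cofinalities and to add no
$\mu$-sequences of ordinals.
\end{proposition}

\begin{proof}
Take $\mu$ as in section \ref{sec:forcing}, and moreover regular and
uncountable. Then $V$ satisfies $\mu^{<\mu}=\mu$ and $2^\mu=\mu^+=\kappa$.
Choose $T$ and the sets $S_{\alpha,\beta,\xi}$ inside Jensen's set $S$. Repeat
the construction with $U=V$ and $r=\varnothing$. We still have
$M_\alpha=V[G_\alpha]$, since $A\in M_\alpha$.

We check that $\p_0$ is $\mu$-distributive. Given $p$ and dense open sets
$\langle D_i\mid i<\mu\rangle$, take $X\prec H(\chi)$ of size $\mu$ which
contains $\p_0$, $p$ and this sequence, includes $\mu$, and is closed under
${<}\mu$-sequences. The ordinal $\gamma=X\cap\kappa$ has cofinality $\mu$, so it
has a club $c$ disjoint from $S$. Build a decreasing sequence
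$\langle p_i\mid i\le\mu\rangle$ with $p_0=p$ and with $p_i\in X$ for $i<\mu$.
At successor steps, extend $p_i$ into $D_i$ inside $X$, and then raise the
height to a larger member of $c$. At limit steps the supremum of the heights
lies in $c\cup\{\gamma\}$, hence outside $S$, so we may take the limit. Then
$p_\mu\in\bigcap_{i<\mu}D_i$. Since $|\p_0|=\kappa$, all cofinalities are
preserved.

Thus no bounded subsets of $\kappa$ and no $\lambda$-sequences, for
$\lambda\le\delta$, are added, and the proofs of Propositions
\ref{prop:pattern}, \ref{prop:succ} and \ref{prop:zfc} go through. In
Proposition \ref{prop:limit} the sets $B_\alpha$ may now be uncountably many, so
we finish differently. Suppose that no member of $B$ is closed under some
$F:[Y]^{<\omega}\to Y$ in $N_\lambda$. Choose $\tau_\alpha$ and $p$ for $x=F$ as
in \eqref{eq:names}, with $p$ also forcing that $\tau_0$ is such a function. In
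$M_\lambda$, choose $a\in B$ and $\langle p_n\mid n<\omega\rangle$ for $\qp_0$,
$p$ and $\tau_0$ as in the proof of Lemma \ref{lem:preserve}. Pick
$\alpha<\lambda$ with $\sup(a\cap\kappa)\notin R_\alpha$. The conditions
$\pi_\alpha(p_n)$ then have a lower bound $q\in\qp_\alpha$. For each
$e\in[a]^{<\omega}$ there are $n$ and $y\in a$ with
$p_n\Vdash(e,y)\in\tau_0$, and so $q\Vdash(e,y)\in\tau_\alpha$ by
\eqref{eq:names}. A lift of $q$ below $p$ therefore forces that $a$ is closed
under $\tau_0$, a contradiction.
\end{proof}

\begin{remark}
Letting a row code itself gives another result of \cite{Yaar}, that every
set-generic extension of $L$ has a forcing extension satisfying $V=\Caa$. Take
$\delta=0$, include further sets $S_{0,0,\xi}$ in the family, and allow
$\beta=\eta$ in the definition of $K_\eta(p)$ and in \eqref{eq:local}.
Extending, taking limits and Proposition \ref{prop:pattern} work as before.
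Now $Z_0$ is the set of all $(\beta,\xi)$ such that $S_{0,\beta,\xi}$ is
nonstationary in $W$, so $W=L[Z_0]=\Caa^W$ by Lemma \ref{lem:aa}(1).
\end{remark}

\section{Open questions}

Our poset has fewer than $\kappa$ rows, and its decoding depends on a
constructible family of disjoint stationary sets. It therefore does not settle
the following two questions from \cite{Yaar}.

\begin{question}
Can the iterated $\Caa$s decrease strictly through all the ordinals?
\end{question}

\begin{question}
Does every model of $\zfc$ have forcing extensions with arbitrarily long
descending sequences of iterated $\Caa$s?
\end{question}

\end{document}
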